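\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\Q{\mathcal{Q}}
\def\PP{\mathcal{P}}
\def\inv{\mathrm{inv}}
\def\quinv{\mathrm{quinv}}
\def\maj{\mathrm{maj}}
\def\des{\mathrm{des}}
\def\cross{\mathrm{cr}}
\def\eps{\epsilon}
\def\tnu{\tilde{\nu}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Modified Macdonald polynomials, two rows at a time]{Monomial expansions of modified Macdonald polynomials, two rows at a time}
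\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Lin found sixteen statistics $\eta$ for which
$$\widetilde H_\lambda(X;q,t)=\sum_{\sigma\in\T(\lambda)}x^\sigma t^{\maj(\sigma)}q^{\eta(\sigma)},$$
compact versions of this sum over canonical and dual canonical tableaux, and four explicit monomial expansions of $\widetilde H_\lambda$, including the one of Garbali and Wheeler. We give a short proof of all these results. It rests on one count, that of the rearrangements of a row placed under a fixed row. The only results assumed are the Haglund--Haiman--Loehr formula and MacMahon's theorem on inversions of words. In particular, the equidistribution of inversions and queue inversions, which the original proof takes as an input, is proved along the way.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

The Macdonald polynomials $P_\lambda(X;q,t)$ form a two-parameter basis of the symmetric functions in $X=(x_1,x_2,\ldots)$ that contains the Schur, Hall--Littlewood and Jack bases as specializations or limits \cite{Mac95}. Their plethystic transforms $\widetilde H_\lambda(X;q,t)$, the \emph{modified Macdonald polynomials} of Garsia and Haiman \cite{GH93}, have coefficients in $\mathbb N[q,t]$. Write $\T(\lambda)$ for the set of fillings of the Young diagram of $\lambda$. The theorem of Haglund, Haiman and Loehr \cite[Theorem 2.2]{HHL05} states that
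\begin{align}\label{E:HHL}
\widetilde H_\lambda(X;q,t)=\sum_{\sigma\in\T(\lambda)}x^\sigma t^{\maj(\sigma)}q^{\inv(\sigma)}.
\end{align}
The statistics are recalled in Section \ref{S:prelim}.

Several other formulas are now known. Corteel, Haglund, Mandelshtam, Mason and Williams \cite{CHMMW22} compressed \eqref{E:HHL} to a sum over sorted tableaux, and conjectured that the queue inversion number $\quinv$ can take the place of $\inv$. Ayyer, Mandelshtam and Martin \cite{AMM23} proved this. Jin and Lin \cite{JL24} then showed that the replacement is valid on every \emph{row-equivalence class} $[\sigma]$, the set of fillings obtained from $\sigma$ by permuting entries within rows. In another direction, Garbali and Wheeler \cite{GW20} used an integrable lattice model to write each monomial coefficient of $\widetilde H_\lambda$ as a positive sum of products of Gaussian binomials.

Jin and Lin \cite{JL25} joined these two lines of work by three theorems, and our purpose is to prove the three more simply. The first concerns a family $\A$ of sixteen statistics: eight statistics $\eta_\eps$ indexed by the sign vectors $\eps=(\eps_L,\eps_M,\eps_H)$, and their duals $\eta_\eps^*$ (Definition \ref{D:eta}).

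\begin{theorem}[{\cite[Theorem 1.2]{JL25}}]\label{T:A}
For every $\eta\in\A\cup\{\inv\}$ and every filling $\sigma$,
\begin{align}\label{E:A}
\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\eta(\tau)}=\sum_{\tau\in[\sigma]}t^{\maj(\tau)}q^{\quinv(\tau)}.
\end{align}
Hence \eqref{E:HHL} remains true when $\inv$ is replaced by $\quinv$ or by any $\eta\in\A$.
\end{theorem}

The case $\eta=\inv$ is the result of \cite{JL24} mentioned above. The second theorem involves the sets $\C_1(\lambda)$ and $\C_0(\lambda)$ of canonical and dual canonical tableaux and certain products $d_\gamma(\sigma)$ of Gaussian binomials (Definition \ref{D:can}). Our indices $\gamma=1,0$ are written $\diamond,\dagger$ in \cite{JL25}.

\begin{theorem}[{\cite[Theorem 1.3]{JL25}}]\label{T:B}
Suppose that $\gamma=1$ and $\eps_H=+$, or that $\gamma=0$ and $\eps_L=+$. Then
\begin{align}\label{E:B}
\widetilde H_\lambda(X;q,t)
=\sum_{\sigma\in\C_\gamma(\lambda)}d_\gamma(\sigma)\,x^\sigma t^{\maj(\sigma)}q^{\eta_\eps(\sigma)}
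=\sum_{\sigma\in\C_\gamma(\lambda)}d_\gamma(\sigma)\,x^{\sigma'}t^{\maj(\sigma')}q^{\eta^*_\eps(\sigma')}.
\end{align}
The last sum is taken in any finite number of variables, and $\sigma\mapsto\sigma'$ is the involution of Section~\ref{S:family}.
\end{theorem}

The third theorem needs some notation. The Gaussian binomial $\qb{m}{k}$ is zero unless $0\le k\le m$. Let $\nu=(\nu^1\le\cdots\le\nu^N)$ and $\tnu=(\tnu^1\le\cdots\le\tnu^N)$ be sequences of nonnegative integers, with $\nu^0=\tnu^0=0$. For $\gamma\in\{0,1\}$, a \emph{$\gamma$-array for $\nu$} is a family $s=(s^h_k)$ of integers with
\begin{align*}
0\le s^h_h\le s^h_{h+1}\le\cdots\le s^h_N=\nu^{h+1-\gamma}-\nu^{h-\gamma}\qquad(\gamma\le h<N+\gamma),
\end{align*}
and with $s^0_0=0$ if $\gamma=0$. Put $s_k^{h,l}=\sum_{h\le i\le l}s_k^i$ and
\begin{gather*}
|s|=\sum_{h=\gamma}^{N-1}(s^h_N-s^h_h),\qquad
\xi_\gamma(s,\tnu)=\sum_{\gamma\le h\le k<N}(s^h_{k+1}-s^h_k)(\tnu^k-s_k^{h,k}),\\
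d_\gamma(s,\tnu)=\prod_{k=\gamma}^{N-1}\qb{\tnu^{k+1}-s_{k+1}^{\gamma,k}}{\tnu^{k}-s_{k}^{\gamma,k}}\ \prod_{\gamma\le h\le k<N}\qb{s^h_{k+1}}{s^h_k}.
\end{gather*}
The sum of $y^{|s|}q^{\xi_\gamma(s,\tnu)}d_\gamma(s,\tnu)$ over all $\gamma$-arrays for $\nu$ is denoted by $\Phi_{\nu|\tnu}(y;q)$ when $\gamma=1$, and by $\phi_{\nu|\tnu}(y;q)$ when $\gamma=0$. As usual, $\lambda'$ is the conjugate partition and $n(\lambda)=\sum_i\binom{\lambda_i'}{2}$.

\begin{theorem}[{\cite[Theorem 1.4]{JL25}}]\label{T:C}
Write $\widetilde H_\lambda(X;q,t)=q^{n(\lambda')}\sum_\mu\PP_{\lambda\mu}(q^{-1},t)\,m_\mu(X)$, and let $n=\ell(\lambda)$, $N=\ell(\mu)$ and $\lambda_{n+1}=0$. Then
\begin{align}
\PP_{\lambda\mu}(q,t)
&=\sum_{\{\nu\}}q^{\chi_1(\nu)}\prod_{1\le i\le j\le n}\Phi_{\nu_{i+1,j}|\nu_{i,j}}(t^{j-i}q^{\lambda_i-\lambda_j};q)\label{E:C1}\\
&=\sum_{\{\nu\}}q^{\chi_2(\nu)}\prod_{1\le i\le j\le n}\Phi_{\nu_{i+1,j}|\nu_{i,j}}(t^{i}q^{\lambda_{j-i+1}-\lambda_j};q)\label{E:C2}\\
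&=\sum_{\{\nu\}}t^{n(\lambda)}q^{n(\lambda')-\chi_3(\nu)}\prod_{1\le i\le j\le n}\phi_{\nu_{i+1,j}|\nu_{i,j}}(t^{i-j}q^{\lambda_j-\lambda_i};q^{-1})\label{E:C3}\\
&=\sum_{\{\nu\}}t^{n(\lambda)}q^{n(\lambda')-\chi_4(\nu)}\prod_{1\le i\le j\le n}\phi_{\nu_{i+1,j}|\nu_{i,j}}(t^{-i}q^{\lambda_j-\lambda_{j-i+1}};q^{-1}).\label{E:C4}
\end{align}
Here $\{\nu\}$ ranges over the families of integer sequences
\begin{align*}
0=\nu^0_{i,j}\le\nu^1_{i,j}\le\cdots\le\nu^N_{i,j}=\lambda_j-\lambda_{j+1}\qquad(1\le i\le j\le n)
\end{align*}
such that $\sum_{i\le j}\nu^k_{i,j}=\mu_1+\cdots+\mu_k$ for every $k$, and $\nu_{j+1,j}$ is the zero sequence. With $\Delta^k_{i,j}=\nu^k_{i,j}-\nu^{k-1}_{i,j}$, the exponents are
\begin{align*}
\chi_1(\nu),\ \chi_2(\nu)&=\sum_{k=1}^N\sum_{i\le j}\binom{\Delta^k_{i,j}}{2}+\sum_{k=1}^N\sum_{i\le j<l}\Delta^k_{i,j}\,(\nu^k_{i',l}-\nu^{k-1}_{i'+1,l}),\\
\chi_3(\nu),\ \chi_4(\nu)&=\sum_{k=1}^N\sum_{i\le j<l}\Delta^k_{i,j}\,(\nu^{k-1}_{i',l}-\nu^{k}_{i'+1,l}),
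\end{align*}
where $i'=i$ for $\chi_1,\chi_3$, and $i'=l-j+i$ for $\chi_2,\chi_4$.
\end{theorem}

Formula \eqref{E:C1} is the expansion of \cite{GW20}. For the three theorems as a whole, the only proof we know of is that of \cite{JL25}. It starts from the theorems of \cite{AMM23,JL24} and builds a bijection carrying $\quinv$ to $\eta$. It then lifts rearrangements of one row to the whole filling, using flip operators that satisfy a braid relation, in order to generate every filling from a canonical one. Finally it reconstructs the canonical tableaux from arrays and evaluates the statistics on them.

Our proof never lifts a rearrangement from one row to another. Fix a row and sum over the rearrangements of the row beneath it. The sum does not depend on the order of the fixed row, so the sum over fillings factors into two-row sums. These are evaluated by a single count (Lemma \ref{L:count}), which gives all three theorems. It shows that the signs $\eps$ are immaterial, its constant term is the canonical tableau, and its value is a term of $\Phi$ or $\phi$.

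\begin{remark}
Several ingredients are borrowed. The statistics, the canonical tableaux and the decomposition into rectangles come from \cite{CHMMW22,JL25}. Lemma \ref{L:cross} and Section \ref{S:C} treat columns of unequal heights as \cite[Lemma 4.3 and Theorem 8.1]{JL25} do. The proof of Lemma \ref{L:count} extends the binary-word argument of \cite[Proposition 7.2]{JL25} and the count of mixed pairs in \cite[Proposition 5.2]{JL25}. The flips of Section \ref{S:flip} are those of Loehr and Niese \cite{LN12} and of \cite{AMM23,JL24}. Exchanging two columns at a time is the method of Kim, Lee and Oh \cite{KLO22}, and Dantas e Moura and Mandelshtam \cite{DM26} also cut two columns into blocks to obtain such an exchange. Every statement that we need from these sources is proved below.
\end{remark}

Sections \ref{S:prelim} and \ref{S:family} contain the definitions, and Section \ref{S:flip} compares $\inv$ with $\quinv$. The two-row count is carried out in Section \ref{S:two}. Theorems \ref{T:A} and \ref{T:B} are deduced from it in Section \ref{S:AB}, and Theorem \ref{T:C} in Section \ref{S:C}. Section \ref{S:final} has some closing comments.

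\section{Preliminaries and notation}\label{S:prelim}

Diagrams are French: row $i$ from the bottom has $\lambda_i$ boxes. It suffices to work with the variables $x_1,\ldots,x_N$ for arbitrary $N$, so a \emph{filling} $\sigma\in\T(\lambda)$ assigns a letter of $[N]=\{1,\ldots,N\}$ to each box, and $x^\sigma$ is the product of the corresponding variables. We adjoin the entry $0$ on top of each column and the entry $\infty=N+1$ underneath it. The indicator of a statement is $\chi(\cdot)$.

A vertical pair $(a,b)$, with $a$ directly above $b$, is a \emph{descent} if $a>b$, and a \emph{non-descent} otherwise. Adjoined entries never create a descent. A descent between rows $r+1$ and $r$ of a column of height $h$ contributes $h-r$ to the \emph{major index} $\maj(\sigma)$. Define
\begin{align}\label{E:Q}
\Q(a,b,c)=\chi(a>c)+\chi(c>b)-\chi(a>b).
\end{align}
Let $\prec_a$ be the total order that lists the integers $\ge a$ increasingly and then the integers $<a$ increasingly. Then $\Q(a,b,c)=\chi(b\prec_a c)$. From \eqref{E:Q} we get $\Q(a,b,b)=\Q(a,b,a)=0$ and, writing $\bar x=N+1-x$,
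\begin{gather}
\Q(a,b,c)+\Q(a,c,b)=\chi(b\ne c),\qquad \Q(a,b,c)+\Q(c,b,a)=\chi(a\ne c),\label{E:Qswap}\\
\Q(a,b,c)=\Q(\bar b,\bar a,\bar c).\label{E:Qbar}
\end{gather}

\begin{definition}[\cite{HHL05,CHMMW22}]
Let $C$ and $C'$ be two columns of $\sigma$, with $C$ on the left, and let $h$ be the height of $C'$. Denote the entry of $C$ in row $r$ by $C_r$, and set
\begin{align*}
\inv(C,C')=\sum_{r=1}^h\Q(C_r,C_{r-1},C'_r),\qquad
\quinv(C,C')=\sum_{r=1}^h\Q(C_{r+1},C_r,C'_r).
\end{align*}
Summing over all pairs of columns gives $\inv(\sigma)$ and $\quinv(\sigma)$.
\end{definition}

We use \emph{MacMahon's theorem} \cite[Proposition 1.7.1]{Stanley} in the following form. For any total order $\prec$ on an alphabet, the sum of $q^{\#\{i<j\,:\,w_i\prec w_j\}}$ over the distinct rearrangements $w$ of a word is the $q$-multinomial coefficient of the multiplicities of its letters.

\section{The family of statistics}\label{S:family}

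Two words $a,b$ of length $m$ will be viewed as an array with \emph{columns} $(a_c,b_c)$, the word $a$ on top. Let
\begin{align*}
\des(a,b)=\sum_c\chi(a_c>b_c),\qquad \quinv(a,b)=\sum_{c<c'}\Q(a_c,b_c,b_{c'}).
\end{align*}
We write $u<_+v$ for $u<v$, and $u<_-v$ for $u>v$.

\begin{definition}\label{D:table}
Fix $\eps=(\eps_L,\eps_M,\eps_H)\in\{+,-\}^3$. Each pair of columns receives a \emph{weight} $0$ or $1$. Two columns $(z,u)$ and $(z,v)$, in this order from the left, have weight $\Q(z,u,v)$. Two columns $(z,u)$ and $(w,v)$ with $z>w$, in either order, have the weight given by the table
\begin{align*}
\begin{array}{c|ccc}
 & v\in L & v\in M & v\in H\\ \hline
u\in L & \chi(u<_{\eps_L}v) & 1 & \chi(\eps_M=-)\\
u\in M & 0 & \chi(u<_{\eps_M}v) & 0\\
u\in H & \chi(\eps_M=+) & 1 & \chi(u<_{\eps_H}v)
\end{array}
\end{align*}
where $L=\{x:x<w\}$, $M=\{x:w\le x<z\}$ and $H=\{x:x\ge z\}$. A cell of the table is named by its row and then its column. The total weight is $\eta_\eps(a,b)$.
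\end{definition}

These are the eight quadruple sets of \cite[Definition 3.1]{JL25}. Rule (1) there gives the case of equal upper entries and the independence of position, rule (4) gives the two entries $1$, rule (2) gives the two entries $0$ and the diagonal, and rule (3) ties the two remaining corners to the centre.

The order $\prec_z$ runs through $H,L,M$, and $\prec_w$ runs through $M,H,L$. So the table is $\Q(z,u,v)$ for $\eps=(+,+,+)$, and it is $\Q(w,v,u)$ for $\eps=(-,-,-)$. Therefore
\begin{align}\label{E:sorted}
\quinv(a,b)=\begin{cases}\eta_{+++}(a,b)&\text{if $a$ is weakly decreasing},\\
\eta_{---}(a,b)&\text{if $a$ is weakly increasing}.\end{cases}
\end{align}

The columns of height $j$ of a filling $\sigma$ form a rectangle $\sigma_j$ of width $m_j=\lambda_j-\lambda_{j+1}$. Its $i$th row is a word $\sigma_{i,j}$, and $\sigma_{j+1,j}=0^{m_j}$. The filling $\sigma'$ is obtained by turning each rectangle upside down and replacing every entry $x$ by $\bar x$. Let $\cross(\sigma)$ be the sum of $\quinv(C,C')$ over the pairs of columns of $\sigma$ of different heights. Let $\cross'(\sigma)$ be the sum of $\inv(C,C')$ over the pairs of columns of $\sigma'$ of different heights.

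\begin{definition}[{\cite[Definition 3.2]{JL25}}]\label{D:eta}
For $\theta=\eta_\eps$, set
\begin{align}\label{E:eta}
\theta(\sigma)=\cross(\sigma)+\sum_{i\le j}\theta(\sigma_{i+1,j},\sigma_{i,j}),\qquad
\theta^*(\sigma')=\cross'(\sigma)+\sum_{i\le j}\theta(\sigma_{i+1,j},\sigma_{i,j}).
\end{align}
The family $\A$ consists of the statistics $\eta_\eps$ and $\eta_\eps^*$.
\end{definition}

Both equations in \eqref{E:eta} also hold for $\theta=\quinv$, with $\theta^*=\inv$, by \eqref{E:Qbar}. From now on, $\theta$ is any of the nine statistics $\quinv$ and $\eta_\eps$.

A \emph{fine class} is the set of fillings with a prescribed multiset of entries in every row $\sigma_{i,j}$. Each row-equivalence class is a disjoint union of fine classes, and $\sigma\mapsto\sigma'$ permutes the fine classes. Put $D_{i,j}=\des(\sigma_{i+1,j},\sigma_{i,j})$. We treat $\sigma$ and $\sigma'$ together by means of two \emph{settings}:
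\begin{align}\label{E:settings}
\begin{array}{l|cc|ccc}
 & \text{major index} & \text{cross term} & g_{i,j} & f_{i,j} & i'\\ \hline
\text{direct} & \maj(\sigma) & \cross(\sigma) & j-i & \lambda_i-\lambda_j & i\\
\text{reflected} & \maj(\sigma') & \cross'(\sigma) & i & \lambda_{j-i+1}-\lambda_j & l-j+i
\end{array}
\end{align}
A \emph{cross triple} $(z,u,v)$ consists of an entry $v$ of $\sigma_{i,j}$ and a vertical pair $(z,u)$ in rows $i'+1,i'$ of $\sigma_l$, for some $i\le j<l$.

\begin{lemma}\label{L:cross}
In either setting, the major index is $\sum_{i\le j}g_{i,j}D_{i,j}$, and the cross term is the sum of $\Q(z,u,v)$ over all cross triples. Each vertical pair in rows $i+1,i$ of $\sigma_j$ lies in exactly $f_{i,j}$ cross triples. On a fine class, the major index and the cross term are functions of the numbers $D_{i,j}$.
\end{lemma}

\begin{proof}
In the direct setting, the first two sentences restate the definitions. In the reflected setting, use \eqref{E:Qbar} and note that the pair $(z,u)$ in rows $i+1,i$ of $\sigma_j$ becomes the pair $(\bar u,\bar z)$ in rows $j-i+1,j-i$ of $\sigma'_j$. For the last sentence, expand $\Q(z,u,v)$ by \eqref{E:Q}. The sums of $\chi(z>v)$ and of $\chi(v>u)$ are constant on a fine class, and the sum of $\chi(z>u)$ is $\sum f_{i,j}D_{i,j}$.
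\end{proof}

\section{Flips, inversions and queue inversions}\label{S:flip}

Consider a square $\left(\begin{smallmatrix}a&a'\\ b&b'\end{smallmatrix}\right)$ of entries. Swapping either one of its rows changes its number of descents by
\begin{align*}
\delta=\chi(a>b')+\chi(a'>b)-\chi(a>b)-\chi(a'>b').
\end{align*}
Call the square \emph{linked} if $\delta\ne0$. This property depends only on the multisets of the two rows, and it implies $a\ne a'$ and $b\ne b'$.

\begin{lemma}\label{L:square}
If the square is not linked, then
\begin{align}\label{E:unlinked}
\Q(a,b,b')=\Q(a',b,b'),\qquad \Q(a,b,a')=\Q(a,b',a').
\end{align}
If it is linked, then
\begin{gather}
\Q(a,b,a')=\Q(a,b,b')=\Q(a',b',b),\label{E:linked1}\\
\chi(a>b)-\chi(a'>b')=\chi(b<b')-\chi(a<a').\label{E:linked2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{E:Q}, the difference of the two sides of either equation in \eqref{E:unlinked} is $\delta$. If $\delta\neq0$, then, since $\Q$ takes only the values $0$ and $1$,
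\begin{align*}
\Q(a,b,a')=\Q(a,b,b')=1-\Q(a',b,b')=1-\Q(a,b',a').
\end{align*}
This gives \eqref{E:linked1} by \eqref{E:Qswap}. Expanding $\Q(a,b,b')+\Q(a,b',a')=1$ by \eqref{E:Q} gives \eqref{E:linked2}.
\end{proof}

\begin{lemma}\label{L:order}
The sum of $y^{\des(a,b)}q^{\quinv(a,b)}$ over all rearrangements $b$ of a multiset is unchanged when the word $a$ is permuted.
\end{lemma}

\begin{proof}
Swap $a_c$ and $a_{c+1}$, and swap $b_c$ and $b_{c+1}$ as well if these four entries form a linked square. This is an involution. It preserves the number of descents in the square and, by \eqref{E:unlinked} and \eqref{E:linked1}, the term $\Q(a_c,b_c,b_{c+1})$. By \eqref{E:Q}, the two terms of $\quinv(a,b)$ formed with any third column have a sum that depends on the square only through its row multisets and its number of descents.
\end{proof}

\begin{proposition}\label{P:invquinv}
The pairs $(\maj,\inv)$ and $(\maj,\quinv)$ are equidistributed on every row-equivalence class.
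\end{proposition}

\begin{proof}
\emph{Step 1: two columns.} Let $C$ lie to the left of $C'$, not necessarily next to it, and let $h$ be the height of $C'$. Put $\kappa=\sum_{r=1}^h\chi(C_{r+1}>C_r)$. For $1\le r<h$, let $e_r$ be the number of descents of $C$ and $C'$ between rows $r+1$ and $r$. We construct an involution that swaps $C_r$ with $C'_r$ for some rows $r\le h$, preserves $\kappa$ and every $e_r$, and exchanges $\inv(C,C')$ with $\quinv(C,C')$.

Divide the rows $1,\ldots,h$ into \emph{segments} by cutting between consecutive rows whenever their square is not linked. To \emph{flip} a segment is to swap the two entries in each of its rows. Flips preserve the cuts and the numbers $e_r$. For the segment with rows $p,\ldots,r$, let
\begin{align*}
\alpha=\Q(C_{r+1},C_r,C'_r),\qquad \beta=\Q(C_p,C_{p-1},C'_p).
\end{align*}
The segment contributes $\alpha+\sum_{p\le i<r}\Q(C_{i+1},C_i,C'_i)$ to $\quinv(C,C')$, and it contributes $\beta+\sum_{p\le i<r}\Q(C_{i+1},C_i,C'_{i+1})$ to $\inv(C,C')$. By \eqref{E:linked1}, the two sums over $i$ are equal and are unaffected by flips. By \eqref{E:unlinked}, flipping another segment changes neither $\alpha$ nor $\beta$. A row with two equal entries is a segment by itself, with $\alpha=\beta=0$. Flipping a segment of any other kind changes its $(\alpha,\beta)$ to $(1-\alpha,1-\beta)$, by \eqref{E:Qswap}.

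Now flip all segments with $\alpha\ne\beta$. This is an involution, and it exchanges $\inv(C,C')$ with $\quinv(C,C')$. Flipping one such segment lowers $\kappa$ by the sum of the three quantities
\begin{align*}
\chi(C_{r+1}>C_r)-\chi(C_{r+1}>C'_r)&=\chi(C_r<C'_r)-\alpha,\\
\sum_{p\le i<r}\bigl(\chi(C_{i+1}>C_i)-\chi(C'_{i+1}>C'_i)\bigr)&=\chi(C_p<C'_p)-\chi(C_r<C'_r),\\
\chi(C_p>C_{p-1})-\chi(C'_p>C_{p-1})&=\chi(C_p>C'_p)-\beta.
\end{align*}
The first and third equalities come from \eqref{E:Q}, and the second telescopes by \eqref{E:linked2}. The total is $1-\alpha-\beta=0$, so $\kappa$ is preserved.

\emph{Step 2: all columns.} List the pairs of columns lexicographically by position, and replace $\inv$ by $\quinv$ one pair at a time. When we reach $(C,C')$, the earlier pairs carry $\quinv$ and the later pairs carry $\inv$. It suffices to show that the involution of Step 1 preserves $\maj$ and the total carried by the other pairs.

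Write $\equiv$ for equality up to terms that are unchanged by swapping $C_r$ with $C'_r$ for any $r\le h$. If $C$ has height $h+k$, then $\maj\equiv k\kappa+\sum_{r<h}(h-r)e_r$. Let $Y$ be a third column, and expand by \eqref{E:Q}. If $Y$ is to the left of $C$, then
\begin{align*}
\quinv(Y,C)+\quinv(Y,C')\equiv0.
\end{align*}
If $Y$ is to the right of $C'$ and has height $h'\le h$, then
\begin{align*}
\inv(C,Y)+\inv(C',Y)\equiv-(e_1+\cdots+e_{h'-1}).
\end{align*}
If $Y$ is between $C$ and $C'$, then, since $C_{h+1}$ is not moved and $Y_0=\infty$,
\begin{align*}
&\quinv(C,Y)+\inv(Y,C')\\
&\qquad\equiv-\kappa+\sum_{r=1}^h\bigl(\chi(Y_r>C_r)+\chi(Y_r>C'_r)+\chi(C_{r+1}>Y_r)+\chi(C'_r>Y_{r-1})\bigr)\equiv-\kappa.
\end{align*}
All these quantities are preserved by Step 1.
\end{proof}

\section{Two-row fillings}\label{S:two}

In this section we fix $\gamma\in\{0,1\}$, a word $a\in[N]^m$, and a multiset of $m$ letters whose rearrangements are denoted by $b$. The \emph{rank} of a letter $x$ is $N+1-x$ if $\gamma=1$, and $x$ if $\gamma=0$. Let $\nu^k$ and $\tnu^k$ be the numbers of letters of rank at most $k$ in $a$ and in $b$.

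The \emph{rank} of a column $(a_c,b_c)$ is the rank of $b_c$, and its \emph{level} is $\operatorname{rank}(a_c)-1+\gamma$. A column is \emph{marked} if its rank exceeds its level. Thus the marked columns are the descents when $\gamma=1$, and the non-descents when $\gamma=0$. For $h\le k$, let $s^h_k$ be the number of columns of level $h$ and rank at most $k$. This defines a $\gamma$-array $s(a,b)$ for $\nu$. Since $s^h_{k+1}-s^h_k$ columns have level $h$ and rank $k+1$, the array records precisely the multiset of marked columns, and $|s|$ is their number.

A pair of columns is \emph{free} if they have the same upper entry, or if both are unmarked and stay unmarked when their lower entries are exchanged. All other pairs are \emph{bound}. For distinct upper entries, the free pairs are those in the cell $(H,H)$ if $\gamma=1$, and those in the cell $(L,L)$ if $\gamma=0$. We call the sign occurring in this cell the \emph{free sign}. Let $F(a,b)$ count the free pairs of weight $1$, and let $\overline F(a,b)$ count the free pairs of weight $0$ with distinct lower entries.

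\begin{lemma}\label{L:count}
Let $s$ be a $\gamma$-array for $\nu$, and let $b$ range over the words with $s(a,b)=s$. For every $\eps$, the following hold.
\begin{enumerate}
\item $\sum_bq^{F(a,b)}=\sum_bq^{\overline F(a,b)}=d_\gamma(s,\tnu)$.
\item The total weight of the bound pairs depends only on $s,\nu,\tnu$ and on the two signs other than the free sign.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We build $b$ in two stages. First choose the marked columns and their lower entries, and put a star in every other position. The columns of level $h$ have a common upper entry $z$. They receive $s^h_h$ stars, and $s^h_{k+1}-s^h_k$ letters of rank $k+1$ for $h\le k<N$. The letters that a star may stand for form an interval of $\prec_z$, so the star can be treated as a single letter in this order. By MacMahon's theorem, the pairs of level $h$ that contain a marked column have the generating function $\prod_{k=h}^{N-1}\qb{s^h_{k+1}}{s^h_k}$.

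The remaining free pairs consist of two starred columns whose levels are both at least the larger of their ranks. Order the columns by their upper entries, decreasingly if the free sign is $+$ and increasingly if it is $-$, breaking ties from left to right. Such a pair has weight $1$ exactly when the earlier column has the smaller lower entry.

Now replace the stars by letters, in decreasing order of rank. Once all ranks above $k+1$ have been placed, there remain $\tnu^{k+1}$ columns that are to have rank at most $k+1$. Of these, $s_{k+1}^{\gamma,k}$ have level at most $k$. The other $\tnu^{k+1}-s_{k+1}^{\gamma,k}$ are the vacant stars that may receive rank $k+1$. By the same count for rank at most $k$, exactly $\tnu^k-s_k^{\gamma,k}$ of them must stay vacant. A free starred pair has distinct ranks, the larger being $k+1$, exactly when it consists of one of these stars that is filled now and one that stays vacant. By MacMahon's theorem for two letters, this step contributes
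\begin{align*}
\qb{\tnu^{k+1}-s_{k+1}^{\gamma,k}}{\tnu^k-s_k^{\gamma,k}},
\end{align*}
whatever the earlier choices were. This factor is zero if the step is impossible, and it is $1$ if $\gamma=1$ and $k=0$. The product of all the factors is $d_\gamma(s,\tnu)$. Reversing the orders used in both stages gives the same result for $\overline F$.

(2) The data $s,\nu,\tnu$ determine the multiset of marked columns. Hence they also determine the multiset of upper entries, and the multiset of lower entries, of the unmarked columns. The weight of a bound pair is read from the table and does not involve the free sign. There are three kinds of bound pairs.

The total weight of those with two marked columns is determined by $s$.

Those with two unmarked columns lie in the cell $(M,L)$, of weight $0$, if $\gamma=0$. If $\gamma=1$, they lie in the cell $(H,M)$, of weight $1$, and they correspond to the ordered pairs $(c,c')$ of unmarked columns with $a_c>b_{c'}$. Their number is determined by the two multisets above.

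The last kind consists of a descent $(p,x)$ and a non-descent $(p',x')$ with $p\neq p'$. If $p<p'$, the pair lies in the cell $(H,L)$. If $p>p'$, the table gives $\chi(x<x'<p)$ for $\eps_M=+$, and $\chi(x<p')+\chi(x>x')$ for $\eps_M=-$. So the weight is always
\begin{align*}
\begin{cases}\chi(x<x')-\chi(p\le x')+\chi(p<p')&\text{if }\eps_M=+,\\
\chi(x<p')+\chi(x>x')-\chi(p\le p')&\text{if }\eps_M=-.\end{cases}
\end{align*}
Both expressions vanish when $p=p'$, so we may sum them over all pairs formed by a descent and a non-descent. Every term compares one entry of the descent with one entry of the non-descent. The sum is therefore determined by the multisets of upper and of lower entries of the marked and of the unmarked columns.
\end{proof}

\begin{proposition}\label{P:kernel}
The sum $\sum_by^{\des(a,b)}q^{\theta(a,b)}$ is the same for all nine statistics $\theta$, and it is unchanged when $a$ is permuted. Moreover,
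\begin{align}
\sum_by^{|s(a,b)|}q^{\binom m2-\theta(a,b)}&=q^{\sum_k\binom{\tnu^k-\tnu^{k-1}}2}\,\Phi_{\nu|\tnu}(y;q)&&\text{for }\gamma=1,\label{E:K1}\\
\sum_by^{|s(a,b)|}q^{\theta(a,b)}&=\phi_{\nu|\tnu}(y;q)&&\text{for }\gamma=0.\label{E:K0}
\end{align}
\end{proposition}

\begin{proof}
Let $\theta=\eta_\eps$, and group the words $b$ by their arrays, which determine $\des(a,b)$. Lemma \ref{L:count} with $\gamma=1$ shows that the sum depends neither on $\eps_H$ nor on the order of $a$. With $\gamma=0$, it shows that the sum does not depend on $\eps_L$. We may therefore take $\eps=(+,+,+)$ and $a$ weakly decreasing, or $\eps=(-,-,-)$ and $a$ weakly increasing. Then $\eta_\eps=\quinv$ by \eqref{E:sorted}, and Lemma \ref{L:order} completes the proof of the first assertion.

For the two formulas we are now free to choose the signs.
\begin{itemize}
\item For $\gamma=0$, take $\eps_M=+$ and $\eps_H=-$. A bound pair has weight $1$ exactly when $v\in M$ and $u<v$, or $u\in H$ and $v<u$. Equivalently, its columns $c,c'$ can be named so that $b_c>b_{c'}$, $a_c\le b_c$ and $a_{c'}\notin[a_c,b_c]$.
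\item For $\gamma=1$, take $\eps_L=+$ and $\eps_M=-$. A bound pair with $u\ne v$ has weight $0$ exactly when $v\in L$ and $v<u$, or $u\in M$ and $u<v$. Equivalently, its columns can be named so that $b_c<b_{c'}$, $a_c>b_c$ and $a_{c'}\notin(b_c,a_c]$.
\end{itemize}
In both cases the condition says that $c$ has some level $h$ and rank $k+1>h$, while $c'$ has rank at most $k$ and level outside $[h,k]$. Every such pair is bound. There are $s^h_{k+1}-s^h_k$ choices for $c$ and $\tnu^k-s_k^{h,k}$ for $c'$, so the number of these pairs is $\xi_\gamma(s,\tnu)$. Pairs with equal lower entries have weight $0$. Hence $\eta_\eps=\xi_0+F$ in the first case, and
\begin{align*}
\binom m2-\eta_\eps=\sum_k\binom{\tnu^k-\tnu^{k-1}}2+\xi_1+\overline F
\end{align*}
in the second. Lemma \ref{L:count}(1) now gives \eqref{E:K0} and \eqref{E:K1}.
\end{proof}

\begin{remark}\label{R:top}
The top row of a rectangle lies under $a=0^m$. In that case we set $\nu=0$ and $s(a,b)=0$ for both values of $\gamma$. All pairs are free, and every $\theta$ equals $\#\{c<c':b_c<b_{c'}\}$. Also $\xi_\gamma(0,\tnu)=0$, and $d_\gamma(0,\tnu)$ is the $q$-multinomial coefficient of $b$. So Lemma \ref{L:count} and Proposition \ref{P:kernel} remain true, by MacMahon's theorem.
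\end{remark}

\begin{example}
Let $a=322$, let $b$ rearrange $123$, and take $\gamma=1$. The six words fall into the groups $\{132,123\}$, $\{312,321\}$ and $\{213,231\}$, with marked columns $\{(3,1)\}$, $\{(2,1)\}$ and $\{(3,2),(2,1)\}$. Each group has $d_1=1+q$, and $\xi_1$ equals $0$, $1$ and $2$ respectively. Thus $\Phi_{\nu|\tnu}(y;q)=(1+q)(y+yq+y^2q^2)$. In the order listed, the six words have $3-\quinv(a,b)=2,1,1,0,3,2$, in agreement with \eqref{E:K1}.
\end{example}

\section{Proofs of Theorems \ref{T:A} and \ref{T:B}}\label{S:AB}

\begin{proof}[Proof of Theorem \ref{T:A}]
Let $\sigma$ range over a fine class. In each rectangle, sum over the bottom row first, then over the second row, and so on. By Proposition \ref{P:kernel}, each of these sums is independent of the order of the row above it. Hence, for indeterminates $y_{i,j}$,
\begin{align}\label{E:product}
\sum_\sigma\prod_{i\le j}y_{i,j}^{D_{i,j}}q^{\theta(\sigma_{i+1,j},\sigma_{i,j})}
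=\prod_{i\le j}\ \sum_by_{i,j}^{\des(a,b)}q^{\theta(a,b)},
\end{align}
where, in the factor $(i,j)$, the word $a$ is any fixed ordering of row $i+1$ of $\sigma_j$ and $b$ runs over the orderings of row $i$. The right-hand side does not depend on $\theta$.

By \eqref{E:eta} and Lemma \ref{L:cross}, it follows that $(\maj,\eta_\eps)$ is equidistributed with $(\maj,\quinv)$ on every fine class, and that $(\maj,\eta^*_\eps)$ is equidistributed with $(\maj,\inv)$. The same then holds on row-equivalence classes, and Proposition \ref{P:invquinv} gives \eqref{E:A}. Since $x^\tau$ is constant on $[\sigma]$, the last assertion follows from \eqref{E:HHL}.
\end{proof}

For a filling $\sigma$ and $\gamma\in\{0,1\}$, let $\nu^k_{i,j}$ be the number of letters of rank at most $k$ in $\sigma_{i,j}$, and let $s_{i,j}=s(\sigma_{i+1,j},\sigma_{i,j})$.

\begin{definition}[{\cite[Definition 6.1]{JL25}}]\label{D:can}
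A filling $\sigma$ belongs to $\C_\gamma(\lambda)$ if each array $(\sigma_{i+1,j},\sigma_{i,j})$, $i\le j$, satisfies two conditions.
\begin{enumerate}
\item[(I)] If the column $(z,u)$ is to the left of the column $(z,v)$, then $\Q(z,u,v)=0$. That is, $z>u\ge v$, or $v\ge z>u$, or $u\ge v\ge z$.
\item[(II)] If $(z,u)$ and $(w,v)$ are non-descents (for $\gamma=1$) or descents (for $\gamma=0$) with $z>w$, then $u\ge v$.
\end{enumerate}
We set $d_\gamma(\sigma)=\prod_{i\le j}d_\gamma(s_{i,j},\nu_{i,j})$.
\end{definition}

By Lemma \ref{L:count}(1), the product $d_\gamma(\sigma)$ does not depend on the bound $N$ for the entries.

\begin{proof}[Proof of Theorem \ref{T:B}]
The hypothesis says that the free sign is $+$. A pair violating (II) satisfies $v>u\ge z>w$ if $\gamma=1$, and $z>w>v>u$ if $\gamma=0$. So the pairs violating (I) or (II) are exactly the free pairs of weight $1$. In other words, $\sigma\in\C_\gamma(\lambda)$ if and only if $F(\sigma):=\sum_{i\le j}F(\sigma_{i+1,j},\sigma_{i,j})$ is zero.

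Divide each fine class into groups according to the arrays $s_{i,j}$. On a group, $x^\tau$, $\maj(\tau)$ and $\eta_\eps(\tau)-F(\tau)$ are constant, by Lemmas \ref{L:cross} and \ref{L:count}(2). Summing over the rows from the bottom up, Lemma \ref{L:count}(1) gives
\begin{align*}
\sum_{\tau}q^{F(\tau)}=\prod_{i\le j}d_\gamma(s_{i,j},\nu_{i,j}).
\end{align*}
A nonzero product of Gaussian binomials has constant term $1$. Hence each nonempty group contains exactly one $\sigma\in\C_\gamma(\lambda)$, and its contribution to $\sum_\tau x^\tau t^{\maj(\tau)}q^{\eta_\eps(\tau)}$ is $d_\gamma(\sigma)x^\sigma t^{\maj(\sigma)}q^{\eta_\eps(\sigma)}$. Theorem \ref{T:A} yields the first formula in \eqref{E:B}. The quantities $x^{\tau'}$, $\maj(\tau')$ and $\eta^*_\eps(\tau')-F(\tau)$ are also constant on each group, which yields the second.
\end{proof}

\section{Proof of Theorem \ref{T:C}}\label{S:C}

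Let $N=\ell(\mu)$, and consider the fillings $\sigma$ in which the letter of rank $k$ occurs $\mu_k$ times. Their fine classes are indexed by the families $\{\nu\}$ of Theorem \ref{T:C}, and the letter of rank $k$ occurs $\Delta^k_{i,j}$ times in $\sigma_{i,j}$. Take $\theta=\quinv$. By Theorem \ref{T:A} and the symmetry of $\widetilde H_\lambda$, the coefficient of $m_\mu$ is the sum over these fillings of $t^{\maj(\sigma)}q^{\theta(\sigma)}$, and also of $t^{\maj(\sigma')}q^{\theta^*(\sigma')}$. We evaluate both sums at once, using the two settings of \eqref{E:settings}.

\subsection{Proof of (\ref{E:C1}) and (\ref{E:C2})}
Take $\gamma=1$, so that $|s_{i,j}|=D_{i,j}$. The number $n(\lambda')$ counts the pairs of boxes in a common row, so it equals $\sum_{i\le j}\binom{m_j}2$ plus the number of cross triples. By \eqref{E:eta}, the exponent of $q$ in $\PP_{\lambda\mu}(q,t)$ is thus the sum of $\binom{m_j}2-\theta(\sigma_{i+1,j},\sigma_{i,j})$ over $i\le j$, plus the sum over all cross triples of
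\begin{align*}
1-\Q(z,u,v)=\chi(z>u)+\chi(u\ge v)-\chi(z>v).
\end{align*}
If $v$ has rank $k$, then $u\ge v$ for $\nu^k_{i',l}$ of the pairs $(z,u)$, and $z>v$ for $\nu^{k-1}_{i'+1,l}$ of them. By Lemma~\ref{L:cross}, the sum over cross triples equals
\begin{align*}
\sum_{i\le j}f_{i,j}D_{i,j}+\sum_{k=1}^N\sum_{i\le j<l}\Delta^k_{i,j}(\nu^k_{i',l}-\nu^{k-1}_{i'+1,l}),
\end{align*}
and the major index is $\sum g_{i,j}D_{i,j}$. Sum over the rows as in \eqref{E:product}, applying \eqref{E:K1} with $y=t^{g_{i,j}}q^{f_{i,j}}$ to the factor $(i,j)$. This gives \eqref{E:C1} in the direct setting and \eqref{E:C2} in the reflected one.

\subsection{Proof of (\ref{E:C3}) and (\ref{E:C4})}
Take $\gamma=0$, so that $|s_{i,j}|=m_j-D_{i,j}$ for $i<j$, and $|s_{j,j}|=0$. In both settings $\sum_{i<j}g_{i,j}m_j=\sum_j\binom j2m_j=n(\lambda)$, so the major index is $n(\lambda)-\sum g_{i,j}|s_{i,j}|$. For a cross triple, write
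\begin{align*}
\Q(z,u,v)=\chi(0<z\le u)+\chi(u<v)-\chi(0<z\le v).
\end{align*}
If $v=k$, then $u<v$ for $\nu^{k-1}_{i',l}$ of the pairs $(z,u)$, and $0<z\le v$ for $\nu^k_{i'+1,l}$ of them. The cross term is therefore $\sum f_{i,j}|s_{i,j}|+\chi_r(\nu)$, with $r=3$ in the direct setting and $r=4$ in the reflected one. Summing over the rows with \eqref{E:K0}, we find that the coefficient of $m_\mu$ in $\widetilde H_\lambda(X;q,t)$ is
\begin{align*}
\sum_{\{\nu\}}t^{n(\lambda)}q^{\chi_r(\nu)}\prod_{i\le j}\phi_{\nu_{i+1,j}|\nu_{i,j}}(t^{-g_{i,j}}q^{f_{i,j}};q).
\end{align*}
Replacing $q$ by $q^{-1}$ and multiplying by $q^{n(\lambda')}$ gives \eqref{E:C3} and \eqref{E:C4}. \qed

\section{Final remarks}\label{S:final}

Each factor of \eqref{E:product} is independent of $\theta$. Theorem \ref{T:A} therefore remains true if the statistic $\theta$ in \eqref{E:eta} is chosen separately for every pair $(i,j)$. On the other hand, our comparison of $\eta_\eps$ with $\quinv$ is an identity of generating functions. The longer argument of \cite{JL25} also supplies an explicit bijection.

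The two-row sum has a counterpart in rook theory. When the letters of $b$ are distinct, $\des(a,b)$ is the number of hits of a rook placement on a Ferrers board with permuted columns. In this language $\quinv(a,b)$ is a cyclic statistic of the kind used by Dworkin \cite{Dw98} and Haglund \cite{Hag98} for $q$-hit numbers, and Lemma \ref{L:order} parallels their invariance under column permutations. Garbali \cite{Ga26} recently found other formulas for the Garbali--Wheeler polynomial $\Phi$, one of them with far fewer binomial factors. By \eqref{E:K1}, these also evaluate the two-row sum.

\end{document}
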